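\documentclass[a4paper]{article}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
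\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sD}{{\mathscr D}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\be}{{\mathbf e}}

\title{A Wronskian proof of the generalized Vojta--R\'emond inequality over adelic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the generalized Vojta--R\'emond inequality, with Dill's constants, over every proper adelic curve of characteristic zero. Jiang recently obtained this inequality under a Siegel hypothesis, which we do not need. In place of an auxiliary section we use one family of generalized Wronskians. Either all of them vanish at the given point, which then lies on a smaller product of controlled degree and height, or one does not, and the product formula applies.
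\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

The method of Vojta \cite{Vojta} and Faltings \cite{Faltings} for the Mordell--Lang conjecture rests on a comparison of two heights on a product of varieties. R\'emond isolated this comparison as an explicit inequality for powers of a projective variety over the algebraic numbers \cite[Th\'eor\`eme~1.2]{Remond2005}. Building on work of Ange, Dill allowed distinct factors, each with its own height threshold \cite[Theorem~1.1]{Dill}. Liu proved a version over function fields of curves \cite[Proposition~4.2]{Liu}. Jiang then treated any proper adelic curve of characteristic zero over which a suitable Siegel lemma holds \cite[Theorem~1.2]{Jiang}.

These proofs follow R\'emond's plan. The factors are put in adapted coordinates, and polynomials are reduced modulo their ideals with control of heights. Siegel's lemma gives a small section. Its norm to a product of projective spaces is fed into an arithmetic product theorem, and finally the section is differentiated. The proof below needs no Siegel lemma, adapted coordinates, reduction modulo ideals or norms, and the case of the product theorem that it uses is proved in about a page. Beyond textbook algebraic geometry, we quote only the basic formalism of heights of cycles and Siu's inequality.

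Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be a proper adelic curve of characteristic zero \cite{CM20}. So $K$ carries absolute values $\abs\cdot_v$, $v\in\Omega$, and $\log\abs b_v$ is integrable with integral $0$ for each $b\in K^\times$. As in \cite{Jiang}, the archimedean absolute values are normalized to be the usual ones, and $\beta=\nu(\Omega_\infty)<\infty$ is their total mass. Integrals are taken over a finite extension of $K$ containing the quantities involved, with the normalized measure. The height of a point is $h(z)=\int\log\max_j\abs{z_j}_v\,d\nu$, and that of a family of polynomials is the height of the vector of all their coefficients. For an integral subvariety $T\subset\bP^N_{\Kbar}$, we write $h(T)$ for the arithmetic self-intersection number on $T$ of $\cO(1)$ with its standard metrics \cite[Definition~4.4.3]{CM21}. These are Fubini--Study at archimedean places, so that
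\begin{equation}\label{eq:point}
 0\leqslant h(z)\leqslant h(\{z\})\leqslant h(z)+\tfrac12\beta\log(N+1).
\end{equation}

The geometric data are those of \cite{Dill,Jiang}. Take $m\geqslant2$ integral projective varieties $X_i\subset\bP^{N_i}_{\Kbar}$ of positive dimension, with coordinates $W^{(i)}_0,\dotsc,W^{(i)}_{N_i}$, and a nonempty open subset $U^0$ of $X=X_1\times\dotsb\times X_m$. Let $\cL_i$ be the pullback of $\cO(1)$ from the $i$-th factor. For positive integers $a=(a_1,\dotsc,a_m)$, let $\cN_a=\bigotimes_i\cL_i^{\otimes a_i}$. Let $\cX$ be an integral projective variety in which $U^0$ is open, $\pi\colon\cX\to X$ a proper morphism that is the identity on $U^0$, and $\cM$ a nef line bundle on $\cX$. Pullbacks by $\pi$ are omitted from the notation.

We are also given integers $t_1,t_2,M\geqslant1$, real numbers $\delta_i\geqslant1$, a very ample line bundle $\cP$ on $\cX$, and two injections
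\[
 \cP\hookrightarrow\cN_a^{\otimes t_1},\qquad \cP\otimes\cM^{-1}\hookrightarrow\cN_a^{\otimes t_2}
\]
that are isomorphisms over $U^0$. The first is assumed to send a system $\Xi$ of homogeneous coordinates for $\cP$ to monomials $\xi_j$ of multidegree $t_1a$ with coefficient $1$. The second is assumed to send a generating family $Z=(Z_1,\dotsc,Z_M)$ of $\cP\otimes\cM^{-1}$ to forms $P_j$ of multidegree $t_2a$ with $h(P_1,\dotsc,P_M)\leqslant\sum_ia_i\delta_i$. The two heights to be compared at $x\in U^0(\Kbar)$ are
\[
 h_{\cM}(x)=h(\Xi(x))-h(Z(x)),\qquad h_{\cN_a}(x)=\sum_ia_ih(x_i).
\]

For integers $\theta\geqslant1$ and $\omega\geqslant-1$, put
\begin{gather*}
 u_0=\dim X,\quad \omega'=3+\omega,\quad A=\max_i(N_i+1),\quad B=Mt_2,\quad \delta_i^*=\max(\beta,\delta_i),\\
 \Lambda_0=\theta(2t_1u_0)^{u_0}A,\qquad \Lambda=\Lambda_0\prod_i\deg X_i,\qquad \psi(u)=\prod_{j=u+1}^{u_0}(\omega'j+1),\\
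 c_1=c_2=\Lambda^{\psi(0)},\qquad c_3^{(i)}=\Lambda^{2\psi(0)}B^{u_0}\bigl(h(X_i)+\delta_i^*\bigr).
\end{gather*}
By a \emph{product through $x$} we mean $Y=Y_1\times\dotsb\times Y_m$, with $Y_i\subset X_i$ closed, integral and containing $x_i$. The closure of $\pi^{-1}(Y\cap U^0)$ in $\cX$ is denoted by $\cY$.

\begin{theorem}\label{thm:main}
Let $x\in U^0(\Kbar)$, and assume that every product $Y$ through $x$ satisfies
\begin{equation}\label{eq:intersection}
 (\cM^{\dim Y}\cdot\cY)\geqslant\theta^{-1}\prod_i\deg(Y_i)^{-\omega}a_i^{\dim Y_i}.
\end{equation}
If $a_i\geqslant c_2a_{i+1}$ for all $i<m$ and $h(x_i)\geqslant c_3^{(i)}$ for all $i$, then
\[
 h_{\cN_a}(x)\leqslant c_1h_{\cM}(x).
\]
\end{theorem}

Jiang's statement assumes in addition a Siegel estimate with a constant $\sigma_S\geqslant1$, and has $\sigma_SMt_2$ in place of our $B$. It therefore follows from Theorem~\ref{thm:main}.

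Here is the idea. On a product through $x$, the sections of a large power of $\cM$, twisted slightly downwards, lie in a space $V$ defined by linear equations of small height. We obtain the equations by evaluating at small points. This makes the field of definition grow, which does no harm, because we only form determinants. Cramer's rule is too wasteful to give one small element of $V$: its bound is too large by a factor comparable to $\dim V$. But a Wronskian of $k$ elements of $V$ behaves like a product of $k$ sections, so the same bound is good enough once $k$ is a fixed proportion of $\dim V$. A nonzero Wronskian of this size can be formed from derivatives of small order only (Lemma~\ref{lem:lower}). Moreover, the derivative of a Wronskian is a sum of Wronskians, so this one family serves both for the product theorem and for the product formula.

Much of the framework is inherited. The descent through products, the description of sections as compatible tuples of polynomials, and the argument of Section~\ref{sec:product} are due to Faltings \cite{Faltings}; see \cite{Remond2001,Remond2005} for explicit versions. Lemma~\ref{lem:small} is a weak form of one of Zhang's inequalities \cite{Zhang}. Lemma~\ref{lem:taylor} is an Eisenstein-type estimate, playing the part of \cite[Lemma~5.1]{Dill}. Generalized Wronskians are familiar from Roth's lemma \cite{Roth}, and it is known that lower sets of derivatives suffice to detect linear independence; see Walker's theorem in \cite[\S3]{Izumi}. The use of determinants instead of Siegel's lemma goes back to Laurent \cite{Laurent}. It was applied to Roth's theorem over fields with a product formula by Corvaja \cite{Corvaja}, and over adelic curves by Dolce and Zucconi \cite{DZ}. The contribution of this paper is the construction in Section~\ref{sec:wronskians} and the shorter proof that it allows.

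\paragraph{AI disclosure}
This paper was written by a large language model.

\section{Reduction to a descent step}\label{sec:reduction}

We may enlarge $K$ by a finite extension and then restrict $S$ to a finitely generated subfield over which all the data, including $x$, are defined. The hypotheses persist. The heights do not change, since they are computed from coordinates and Chow forms \cite[Theorem~3.8.7 and Remark~4.2.13]{CM21}. So we take $K$ countable, as the intersection theory of \cite{CM21} requires.

For a finite family $\cF$ of polynomials, let $\norm\cF_v$ be the sum of the absolute values of all coefficients if $v$ is archimedean, and their maximum otherwise. This norm is submultiplicative. For nonzero $\cF$ put $h_1(\cF)=\int\log\norm\cF_v\,d\nu\geqslant0$. Let $2_v=2$ at archimedean places and $2_v=1$ elsewhere.

For $\gamma\in\bN^m$, let $d_\gamma$ and $h_\gamma$ be the geometric and arithmetic intersection numbers with $\prod_i\cL_i^{\gamma_i}$, defined on cycles of dimension $\abs\gamma$ and $\abs\gamma-1$ respectively. They are additive. We use the following formula \cite[Proposition~4.4.4]{CM21}, in which $\be_i$ is the $i$-th unit vector. If $T$ is integral of dimension $\abs\gamma\geqslant1$ and $f$ is a form of multidegree $(e_i)$ that is nonzero on $T$, then
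\begin{equation}\label{eq:induction}
 h_\gamma(T\cdot\Div f)=\sum_ie_ih_{\gamma+\be_i}(T)+\int\Bigl(\int_{T_v^{\mathrm{an}}}\log\abs f_v\,d\mu_{\gamma,v}\Bigr)d\nu.
\end{equation}
Here $\mu_{\gamma,v}$ is a positive measure of mass $d_\gamma(T)$, and $\abs f_v\leqslant\norm f_v$ is the pointwise norm of $f$ in the standard metric.

Write $\deg_a(T)$ and $h_a(T)$ for the top geometric and arithmetic self-intersection numbers of $\cN_a$ on $T$. For $f$ of multidegree $ea$, multilinearity gives
\begin{equation}\label{eq:cut}
 \deg_a(T\cdot\Div f)=e\deg_a(T),\qquad h_a(T\cdot\Div f)\leqslant e\,h_a(T)+\deg_a(T)h_1(f).
\end{equation}
Taking for $f$ a monomial and inducting on dimension shows that $h_a\geqslant0$ on effective cycles. The same statements hold in a single projective space, for $\deg$ and $h$.

\begin{lemma}[B\'ezout inequality]\label{lem:bezout}
Let $Y\subset X$ be closed and integral, and let $\cF$ be a finite family of forms of multidegree $ea$. Let $T$ be a component of their zero locus in $Y$, of codimension $c\geqslant1$, such that $\cO_{Y,T}$ is regular. If $\lambda$ is the length of $\cO_{Y,T}/(\cF)$, then
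\[
 \lambda\deg_a(T)\leqslant e^c\deg_a(Y),\qquad \lambda h_a(T)\leqslant e^c\bigl(h_a(Y)+c\deg_a(Y)h_1(\cF)/e\bigr).
\]
\end{lemma}

\begin{proof}
Start with $T_0=Y$. Suppose that $j<c$ and that $T_j$ is an effective cycle of codimension $j$ whose components all contain $T$. The family $\cF$ vanishes identically on none of these components. Tuples of roots of unity are Zariski dense, so some combination $f_{j+1}$ of $\cF$ with roots of unity as coefficients vanishes on none of them. It satisfies $h_1(f_{j+1})\leqslant h_1(\cF)$. Let $T_{j+1}$ be the part of $T_j\cdot\Div f_{j+1}$ whose components contain $T$. Then $T_c=\lambda'T$. By regularity, $\lambda'$ is the length of $\cO_{Y,T}/(f_1,\dotsc,f_c)$ \cite[\S7.1]{Fulton}, so $\lambda'\geqslant\lambda$. Now apply \eqref{eq:cut} $c$ times.
\end{proof}

For a product $Y$ through $x$, we use the notation
\begin{gather*}
 u_i=\dim Y_i,\quad \bu=(u_i),\quad u=\dim Y,\quad d_i=\deg Y_i,\quad D(Y)=\prod_id_i,\\
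 \hat h(Y_i)=\frac{h(Y_i)}{(u_i+1)d_i},\qquad H_i=\hat h(Y_i)+\delta_i^*,\qquad H(Y)=\sum_ia_iH_i>0.
\end{gather*}

\begin{lemma}\label{lem:products}
One has
\[
 \deg_a(Y)=\frac{u!}{\bu!}D(Y)a^{\bu},\qquad h_a(Y)=(u+1)\deg_a(Y)\sum_ia_i\hat h(Y_i).
\]
\end{lemma}

\begin{proof}
The first formula holds because $d_\gamma(Y)$ is $D(Y)$ for $\gamma=\bu$ and $0$ otherwise. Now let $\abs\gamma=u+1$. If $\gamma_j\geqslant1$ and $\gamma-\bu\neq\be_j$, the measure $\mu_{\gamma-\be_j,v}$ is zero. So \eqref{eq:induction} lets us replace $Y_j$ by a hyperplane section and $\gamma$ by $\gamma-\be_j$, which leaves $\gamma-\bu$ unchanged. If $\gamma-\bu=\be_i$, we cut all other factors down to points and find $h_\gamma(Y)=h(Y_i)\prod_{j\neq i}d_j$. If $\gamma-\bu$ is not a unit vector, we cut $u_j+1$ times in a factor with $\gamma_j>u_j$ and find $h_\gamma(Y)=0$. The second formula follows by multinomial expansion.
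\end{proof}

The theorem reduces to the following statement.

\begin{proposition}[Descent step]\label{prop:descent}
Let $Y$ be a product through $x$, of dimension $u\geqslant1$, satisfying \eqref{eq:intersection}. Put $q=(\Lambda_0D(Y))^{\omega'}$. Assume that $a_i>q^ua_{i+1}$ for $i<m$ and that $h_{\cN_a}(x)>q\,h_{\cM}(x)$. Then there is a product $Y'\subset Y$ through $x$, of codimension $c\geqslant1$ in $Y$, with
\begin{equation}\label{eq:descent}
 D(Y')\leqslant q^cD(Y),\qquad H(Y')\leqslant Bq^{u+c+1}H(Y).
\end{equation}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Suppose that $h_{\cN_a}(x)>c_1h_{\cM}(x)$. Put $g=\omega'+1$, and note that $g^{u_0-j}\leqslant\psi(j)$. We apply the proposition repeatedly, starting from $X$. A step of codimension $c$ raises $\Lambda_0D(Y)$ to a power at most $1+c\omega'\leqslant g^c$. Hence $\Lambda_0D(Y)\leqslant\Lambda^{g^{u_0-u}}$ in dimension $u$. Since $\omega'u<g^u$, this gives $q^u<\Lambda^{g^{u_0}}\leqslant c_1=c_2$. As $h_{\cN_a}(x)\geqslant0$, the assumptions of the proposition hold at each step, and we reach $Y=\{x\}$.

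The step from dimension $u$ to $u-c$ multiplies $H$ by at most $B$ times $\Lambda$ to the power
\[
 \omega'(u+c+1)g^{u_0-u}\leqslant\sum_{j=u-c+1}^u\omega'(j+2)g^{u_0-j}.
\]
We have $(j+2)g^{u_0-j}\leqslant2j\psi(j)$. This is clear for $j\geqslant2$, and for $j=1$ it follows from $u_0\geqslant2$ and $3g\leqslant2(2\omega'+1)$. Also $\omega'j\psi(j)=\psi(j-1)-\psi(j)$. So the total exponent is at most $2\psi(0)-2$, and
\[
 h_{\cN_a}(x)\leqslant H(\{x\})<\Lambda^{2\psi(0)}B^{u_0}H(X)\leqslant\sum_ia_ic_3^{(i)}\leqslant h_{\cN_a}(x).
\]
This is absurd.
\end{proof}

\begin{remark}
The total exponent is also less than $\omega'g^{u_0}\sum_{j\geqslant1}(j+2)g^{-j}\leqslant\frac72g^{u_0}$. So the theorem remains true with $c_1=c_2=\Lambda^{(\omega+4)^{u_0}}$, and with $\frac72(\omega+4)^{u_0}$ in place of $2\psi(0)$ in $c_3^{(i)}$.
\end{remark}

We next prepare a single factor. Let $T\subset\bP^N$ be integral, of dimension $u$ and degree $d$, and put $\mu=h(T)+(u+1)d\beta$. Number the coordinates so that $W_0$ is nonzero on $T$ and so that, with $w_j=W_j/W_0$, the functions $w_1,\dotsc,w_u$ form a transcendence basis of $\Kbar(T)$. Let $\partial_1,\dotsc,\partial_u$ be the corresponding derivations.

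\begin{lemma}[Small points]\label{lem:small}
The points $y$ with $h(y)\leqslant\mu$ are Zariski dense in $T$.
\end{lemma}

\begin{proof}
Consider the points $y$ at which $w_1,\dotsc,w_u$ take root-of-unity values $\zeta_j$ and which are isolated in their fiber under $(w_1,\dotsc,w_u)$. They are dense. Cut $T$ successively by the $u$ forms $W_j-\zeta_jW_0$, keeping a component through $y$. Each cut is proper because $y$ is isolated. Thus \eqref{eq:cut} gives $h(\{y\})\leqslant h(T)+ud\beta\log2$.
\end{proof}

\begin{lemma}[Derivatives of monomials]\label{lem:taylor}
Let $u\geqslant1$ and $\bar d=(N+1)d$. There are a form $\Delta$ of degree at most $\bar d$, nonzero on $T$, and numbers $C_v\geqslant\max(1,\norm\Delta_v)$ with
\[
 \int\log C_v\,d\nu\leqslant N(d+1)^{u+2}\mu,
\]
such that the following holds. The open set $T^\circ=\{\Delta\neq0\}$ of $T$ is smooth, and $w_1,\dotsc,w_u$ are invertible \'etale coordinates on it. Put
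\[
 \sD_\kappa=\Delta(w)^{2\abs\kappa}\,\frac{w^\kappa\partial^\kappa}{\kappa!}\qquad(\kappa\in\bN^u).
\]
Then for each monomial $\xi$ of degree at most $e$ in $w_1,\dotsc,w_N$, there is a polynomial $G$ with
\[
 \sD_\kappa\xi=\xi\,G(w),\qquad\deg G\leqslant2\bar d\abs\kappa,\qquad\norm G_v\leqslant2_v^eC_v^{2\abs\kappa}.
\]
\end{lemma}

\begin{proof}
We may discard the coordinates that vanish on $T$. For $j>u$, choose a nonzero form $Q_j(W_0,\dotsc,W_u,W_j)$ of least degree vanishing on $T$. Its degree is at most $d$, by projection to $\bP^{u+1}$. Vanishing at the points of Lemma~\ref{lem:small} is a linear system in at most $p=(d+1)^{u+1}$ unknowns, with equations of height at most $d\mu$. By Cramer's rule we can therefore take
\[
 h_1(Q_j)\leqslant(p-1)d\mu+\beta\log p!\leqslant(p-1)d\mu+p\mu.
\]
Scale $Q_j$ so that one coefficient is $1$, and set
\[
 \Delta_j=W_j\frac{\partial Q_j}{\partial W_j},\qquad\Delta=W_0W_1\dotsm W_u\prod_{j>u}\Delta_j,\qquad C_v=\prod_{j>u}2_v^d\norm{Q_j}_v.
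\]
The stated bounds on $\Delta$ and $C_v$ follow. The form $Q_j$ involves $W_j$, so $\Delta_j$ is nonzero on $T$ by minimality of the degree. Where $\Delta\neq0$, the scheme defined by all the $Q_j$ is \'etale over $\mathbb G_m^u$, and $T^\circ$ is one of its components.

Now dehomogenize. By Taylor's formula, $f\mapsto\sum_\kappa(\sD_\kappa f)z^\kappa$ is a ring homomorphism $\Kbar(T)\to\Kbar(T)[[z_1,\dotsc,z_u]]$. It sends $w_l$ to $w_l(1+\Delta^2z_l)$ for $l\leqslant u$. For $j>u$, write the image of $w_j$ as $w_j(1+\Delta\phi_j)$, where $\phi_j$ has no constant term. Expand
\[
 Q_j\bigl(1,w_1(1+s_1),\dotsc,w_u(1+s_u),w_j(1+s')\bigr)=\sum_{\alpha,\ell}Q_{\alpha,\ell}(w)s^\alpha s'^{\,\ell}.
\]
Here $Q_{0,0}=Q_j$ vanishes on $T$ and $Q_{0,1}=\Delta_j$. Hence
\begin{equation}\label{eq:fixed}
 \phi_j=-\sum_{2\abs\alpha+\ell\geqslant2}\Bigl(\frac{\Delta}{\Delta_j}Q_{\alpha,\ell}\Bigr)\Delta^{2\abs\alpha+\ell-2}z^\alpha\phi_j^\ell.
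\end{equation}
The polynomials in parentheses have degree at most $\bar d$, and as a family they have norm at most $C_v$.

The right side of \eqref{eq:fixed} is a $z$-adic contraction on series without constant term. So $\phi_j$ is obtained by iterating it from $0$, which we do in $\Kbar[w][[z]]$ with $w$ regarded as indeterminates. Extend $\norm\cdot_v$ to such series by giving $z^\kappa$ the weight $C_v^{-2\abs\kappa}$. The iteration preserves two properties: the coefficient of $z^\kappa$ has degree at most $(2\abs\kappa-1)\bar d$, and $\norm{\phi_j}_v\leqslant C_v^{-1}$. For the second, note that
\[
 C_v\cdot C_v^{2\abs\alpha+\ell-2}\cdot C_v^{-2\abs\alpha}\cdot C_v^{-\ell}=C_v^{-1}.
\]
Thus each series $1+\Delta^2z_l$ or $1+\Delta\phi_j$ has norm at most $2_v$, and its coefficient of $z^\kappa$ has degree at most $2\bar d\abs\kappa$. The image of $\xi$ is $\xi$ times a product of at most $e$ such series. Take for $G$ the coefficient of $z^\kappa$ in that product.
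\end{proof}

From now on $Y$ is as in Proposition~\ref{prop:descent}. Write $D=D(Y)$, $H=H(Y)$ and $L=\Lambda_0D$, so that $q=L^{\omega'}\geqslant L^2$. Since $u_0\geqslant2$ and $A\geqslant2$,
\begin{equation}\label{eq:lambda0}
 \Lambda_0\geqslant\max\{32,\ 2Au(u+1),\ (u+1)^3\}.
\end{equation}
Apply the two lemmas to each $Y_i$, obtaining $\mu_i$, $\Delta_i$, $C_{i,v}$ and $Y_i^\circ$. If $Y_i$ is a point, take $\Delta_i=W_0^{(i)}$ and $C_{i,v}=1$. Then
\begin{equation}\label{eq:muC}
 \mu_i\leqslant(u+1)DH_i,\qquad\int\log C_{i,v}\,d\nu\leqslant A(2D)^{u+2}\mu_i\leqslant L^{u+3}H_i.
\end{equation}

Suppose that $\Delta_l(x_l)=0$ for some $l$. Replace $Y_l$ by a component $Y_l'$ of $Y_l\cap\{\Delta_l=0\}$ through $x_l$. By \eqref{eq:cut}, $\deg Y_l'\leqslant ADd_l\leqslant qd_l$ and
\[
 h(Y_l')+\delta_l^*\leqslant(L^2+DL^{u+3}+1)H_l\leqslant L^{u+4}H_l\leqslant q^{u+2}H_l.
\]
So \eqref{eq:descent} holds with $c=1$. We may therefore assume that $x$ lies in the smooth affine variety $Y^\circ=\prod_iY_i^\circ$.

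On $Y^\circ$ we have $u$ \'etale coordinates, and operators $\partial^\kappa$ and $\sD_\kappa=\prod_i\sD_{\kappa_i}$ for $\kappa=(\kappa_i)\in\prod_i\bN^{u_i}$. The \emph{weight} of $\kappa$ is $\wt\kappa=\sum_i\abs{\kappa_i}/a_i$. Forms are viewed as functions on $Y^\circ$ by setting every $W_0^{(i)}$ equal to $1$.

\section{Constructing Wronskians of small height}\label{sec:wronskians}

We choose the parameters
\[
 r=\Lambda_0D^{2+\omega},\qquad\varepsilon=\frac{2At_1D}r,\qquad\eta=\frac{t_1}{2(u+1)r},\qquad s=2u(u+1)rD.
\]
Then $s$ and $1/\varepsilon$ are positive integers, and \eqref{eq:lambda0} gives
\begin{equation}\label{eq:parameters}
 L\leqslant r,\qquad rL\leqslant q,\qquad As\leqslant q,\qquad(u+1)^3rD\leqslant q.
\end{equation}
Let $n$ be a large multiple of $1/\varepsilon$. In asymptotic estimates, only $n$ varies.

Let $E\subset\Kbar(Y)$ be the span of the monomials $\xi^\nu$ of degree $n$ in the $\xi_j$, and fix a basis of $E$ consisting of such monomials. Let $\cT$ be the family of functions
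\[
 \tau=P_j^n\prod_{i\,:\,u_i>0}\bigl(w^{(i)}_{l_i}\bigr)^{\varepsilon na_i}\qquad(1\leqslant j\leqslant M,\ 0\leqslant l_i\leqslant N_i).
\]
It has at most $MA^u$ members. Since $x\in U^0$, we can fix $\tau_0\in\cT$ with $\tau_0(x)\neq0$. Put
\[
 V=\{\varphi\in\Kbar(Y):\tau\varphi\in E\text{ for all }\tau\in\cT\}.
\]

\begin{lemma}\label{lem:dimension}
Along a suitable sequence $n\to\infty$, one has $V\neq0$ and
\[
 \frac{\dim E}{\dim V}\leqslant\frac r{2uAD}+o(1).
\]
\end{lemma}

\begin{proof}
We write line bundles additively and intersect on $\cY$. The first injection, multiplied by a $Z_j$ that is nonzero at $x$, shows that $t_1\cN_a-\cM$ is effective on $\cY$. As $\cM$ and $\cN_a$ are nef, it follows that $(\cM^{u-1}\cN_a)\leqslant t_1^{u-1}\deg_a(Y)$. On the other hand, Lemma~\ref{lem:products} and \eqref{eq:intersection} give
\[
 2u\varepsilon t_1^{u-1}\deg_a(Y)\leqslant\frac{4u\cdot u!}{(2u_0)^{u_0}}\,\theta^{-1}D^{-\omega}a^{\bu}\leqslant(\cM^u).
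\]
Siu's inequality says that $\vol(F-F')\geqslant(F^u)-u(F^{u-1}F')$ for nef $\mathbb Q$-divisors $F,F'$ on an integral projective variety of dimension $u$ \cite[Theorem~2.2.15 and Example~2.2.33]{Lazarsfeld}. Hence
\[
 \vol(\cM-\varepsilon\cN_a)\geqslant u\varepsilon t_1^{u-1}\deg_a(Y).
\]

Multiplying a section of $n\cM-\varepsilon n\cN_a$ by $Z_j^n$ and by a monomial of multidegree $\varepsilon na$ gives a section of $n\cP$ on $\cY$. For large $n$, this is a form of degree $n$ in $\Xi$ by Serre vanishing. Trivializing all bundles generically, through the two injections and the $W_0^{(i)}$, we obtain an embedding $H^0(\cY,n\cM-\varepsilon n\cN_a)\hookrightarrow V$. Finally,
\[
 \dim E\leqslant h^0(Y,nt_1\cN_a)=\frac{(nt_1)^u}{u!}\deg_a(Y)+o(n^u),
\]
and $t_1/(u\varepsilon)=r/(2uAD)$.
\end{proof}

We keep $n$ in this sequence. The next lemma shows that derivatives of small weight already see a fixed proportion of $V$.

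\begin{lemma}\label{lem:lower}
There are $k\geqslant s^{-u}\dim V$ multi-indices $\kappa$ of weight at most $\eta n$ such that the maps $\partial^\kappa\colon\tau_0V\to\Kbar(Y)$ are linearly independent over $\Kbar(Y)$.
\end{lemma}

\begin{proof}
An element of $E$ is determined by its Taylor series at $x$. So the $\partial^\kappa$ span $\Hom_{\Kbar}(\tau_0V,\Kbar(Y))$, which has dimension $\dim V$ over $\Kbar(Y)$. Give $\bN^u$ the graded lexicographic order. Let $\Gamma$ be the set of $\kappa$ for which $\partial^\kappa$ is not a combination of its predecessors in this space. Then $\Gamma$ indexes a basis, so $\#\Gamma=\dim V$.

Differentiating a relation that expresses $\partial^\kappa$ through its predecessors gives such a relation for $\partial^\kappa\partial_w$, for any \'etale coordinate $w$. Hence $\Gamma$ is a \emph{lower set}: it is stable under decreasing any entry.

Suppose that some $\kappa\in\Gamma$ has the entry $p$ at a coordinate $w$ of the $i$-th factor. Then $1,\partial_w,\dotsc,\partial_w^p$ are independent on $\tau_0V$, and they remain so after evaluation at a general point $y\in Y^\circ$. So some $f\in E$ vanishes at $y$ to order exactly $p$ along the curve on which the other \'etale coordinates are constant. This curve is a component of a linear section of $Y_i$, so it has degree at most $d_i$. On it, $f$ is given by a polynomial of degree at most $t_1na_i$. Hence $p\leqslant d_it_1na_i$, and all elements of $\Gamma$ have weight at most $t_1nuD=s\eta n$.

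The entrywise map $\kappa\mapsto\floor{\kappa/s}$ sends $\Gamma$ into itself, and its fibers have at most $s^u$ elements. Its image is the required set.
\end{proof}

Fix such a $k$ and put $\rho=\eta kn$. For a tuple $\bk=(\kappa^1,\dotsc,\kappa^k)$ of multi-indices, let $\wt\bk=\sum_p\wt\kappa^p$.

\begin{proposition}\label{prop:wronskians}
For large $n$ there are $\varphi_1,\dotsc,\varphi_k\in V$ whose Wronskians
\[
 \Phi_{\tau,\bk}=\det\bigl(\sD_{\kappa^p}(\tau\varphi_{p'})\bigr)_{1\leqslant p,p'\leqslant k}\qquad(\tau\in\cT)
\]
have the following properties.
\begin{enumerate}
\item[\textup{(a)}] Some $\Phi_{\tau_0,\bk}$ with $\wt\bk\leqslant\rho$ is nonzero.
\item[\textup{(b)}] For $\wt\bk\leqslant(u+1)\rho$, one has $\Phi_{\tau,\bk}=F_{\tau,\bk}(\xi,w)$, where the polynomial $F_{\tau,\bk}$ is homogeneous of degree $kn$ in the variables $\xi_j$ and has degree at most $\varepsilon kna_i/2$ in the variables $w^{(i)}$. The family of all these polynomials satisfies
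\begin{equation}\label{eq:height}
 h_1\bigl((F_{\tau,\bk})_{\tau,\bk}\bigr)\leqslant4t_1kn\,Bq^urH.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Equations for $V$.} The map $\varphi\mapsto(\tau\varphi)_\tau$ identifies $V$ with the space of $(f_\tau)\in E^{\cT}$ such that $\tau_0f_\tau=\tau f_{\tau_0}$ for all $\tau$. It is enough to impose these identities at the points $y\in Y^\circ\cap U^0$ with $h(y_i)\leqslant\mu_i$ for all $i$, because such points are dense. In the monomial basis, each resulting equation has coefficients of the form $0$ or $\pm\tau(y)\xi^\nu(y)$. By \eqref{eq:muC}, its height is at most
\[
 n\Bigl((t_1+t_2+\varepsilon)h_{\cN_a}(y)+\sum_ia_i(\delta_i+\beta t_2\log A)\Bigr)\leqslant4t_1t_2uAD\,nH.
\]
Choose a maximal independent set of these equations, forming a matrix $R$ with $b$ rows. By the last two lemmas and $As\leqslant q$,
\[
 b\leqslant MA^u\dim E\leqslant kMq^u\Bigl(\frac r{2uAD}+o(1)\Bigr).
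\]
So the sum of the heights of the rows of $R$ is at most
\begin{equation}\label{eq:rows}
 kn\bigl(2t_1Bq^urH+o(1)\bigr).
\end{equation}

\emph{The determinants.} Adjoin to $R$ the $k$ rows $(f_\tau)\mapsto\sD_\kappa f_{\tau_0}$, with $\kappa$ as in Lemma~\ref{lem:lower}. The new matrix has rank $b+k$ over $\Kbar(Y)$. Choose $b+k$ columns giving a nonzero minor, and delete the others. The kernel of $R$ is now a subspace $V'\subset V$ of dimension $k$. There is a basis $\varphi_1,\dotsc,\varphi_k$ of $V'$ such that, for all rows $\ell_1,\dotsc,\ell_k$ over $\Kbar(Y)$,
\[
 \det(R;\ell_1;\dotsc;\ell_k)=\det\bigl(\ell_p(\varphi_{p'})\bigr)_{p,p'}.
\]
Indeed, in a basis of $\Kbar^{\,b+k}$ that ends with a basis of $V'$, the matrix on the left is block triangular. The two sides thus agree up to a nonzero constant, which we absorb into $\varphi_1$. In particular, $\Phi_{\tau,\bk}$ is the determinant of $R$ bordered by the rows $(f_{\tau'})_{\tau'}\mapsto\sD_{\kappa^p}f_\tau$. This proves (a).

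\emph{Their size.} By Lemma~\ref{lem:taylor}, each entry of the $p$-th bordering row is $0$ or of the form $\xi^\nu G(w)$, where
\[
 \deg_{w^{(i)}}G\leqslant2AD\abs{\kappa_i^p},\qquad\norm G_v\leqslant\prod_i2_v^{t_1na_i}C_{i,v}^{2\abs{\kappa_i^p}}.
\]
Define $F_{\tau,\bk}$ by expanding the determinant, treating the $\xi_j$ as independent variables. For $\wt\bk\leqslant(u+1)\rho$ we have $\sum_p\abs{\kappa_i^p}\leqslant(u+1)\rho a_i$. The degree bound follows, since $2AD(u+1)\eta=\varepsilon/2$.

There are three contributions to $h_1$. The rows of $R$ give \eqref{eq:rows}. By \eqref{eq:muC} and \eqref{eq:parameters}, the bordering rows give at most
\[
 t_1knH+2(u+1)\rho L^{u+3}H\leqslant t_1kn(1+L^{u+2})H\leqslant\tfrac32t_1kn\,q^urH.
\]
Finally, $b=O(k)$ and $k=O(n^u)$. So the number $(b+k)!$ of terms in a determinant and the number of pairs $(\tau,\bk)$ are both $n^{O(k)}$, and they contribute $O(k\log n)=o(kn)$. Adding the three contributions gives \eqref{eq:height} for large $n$.
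\end{proof}

We fix $n$ and these Wronskians for the rest of the paper.

\section{The vanishing locus has a product component}\label{sec:product}

\begin{proposition}\label{prop:product}
If $\Phi_{\tau_0,\bk}(x)=0$ whenever $\wt\bk\leqslant(u+1)\rho$, then the conclusion of Proposition~\ref{prop:descent} holds.
\end{proposition}

\begin{proof}
Let $I_t\subset\cO(Y^\circ)$ be the ideal generated by the $\Phi_{\tau_0,\bk}$ with $\wt\bk\leqslant t$. Each generator is a unit times $\det(\partial^{\kappa^p}(\tau_0\varphi_{p'}))$. Differentiating row by row gives
\[
 \partial^\kappa I_t\subset I_{t+\wt\kappa}.
\]
Choose irreducible components $T_j$ of the zero loci of the $I_{j\rho}$ with
\[
 x\in T_{u+1}\subset\dotsb\subset T_1.
\]
Since $I_\rho\neq0$, these $u+1$ varieties have dimension less than $u$. Hence $T_j=T_{j+1}$ for some $j$. Let $T$ be the closure of $T_j$ in $Y$, let $c\geqslant1$ be its codimension, and put $I=I_{j\rho}$. Then every derivative of weight at most $\rho$ of an element of $I$ vanishes on $T$.

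Put $e=2t_1kn$. By Proposition~\ref{prop:wronskians}(b), the generators of $I$ are the dehomogenizations of a family $\cF$ of forms of multidegree $ea$ with
\[
 h_1(\cF)\leqslant2eBq^urH.
\]
Lemma~\ref{lem:bezout} applies to $T$ and $\cF$, with $\lambda$ the length of $\cO_{Y,T}/I$.

\emph{A lower bound for $\lambda$.} Call a subset $\cB$ of the \'etale coordinates a \emph{basis} if it restricts to a transcendence basis of $\Kbar(T)$. Bases exist, since the coordinates define a quasi-finite map. The \emph{type} $\gamma\in\bN^m$ of $\cB$ records how many of its members come from each factor. General fibers of $\cB$ on $T\cap Y^\circ$ are finite and nonempty, so $d_\gamma(T)\geqslant1$.

Let $\cC$ be the set of the remaining $c$ coordinates, and consider
\[
 \cO_{Y,T}\longrightarrow\Kbar(T)[[z_w:w\in\cC]],\qquad f\longmapsto\sum_{\kappa\in\bN^{\cC}}\frac{\partial^\kappa f}{\kappa!}\Big|_Tz^\kappa.
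\]
This local homomorphism is the identity on residue fields. If $w\in\cC$ and $p$ is the minimal polynomial of $w|_T$ over $\Kbar(\cB)$, then $p(w)$ maps to a unit times $z_w$. So the homomorphism is surjective modulo every power of the maximal ideal. It sends $I$ into the ideal generated by the monomials of weight greater than $\rho$. Comparing a lattice point count with the volume of a simplex, we get
\[
 \lambda\geqslant\#\{\kappa\in\bN^{\cC}:\wt\kappa\leqslant\rho\}\geqslant\frac{\rho^c}{c!}a^{\bu-\gamma}.
\]

\emph{Comparison of two bases.} For any basis of type $\gamma'$, multinomial expansion gives $\deg_a(T)\geqslant(u-c)!\,a^{\gamma'}d_{\gamma'}(T)/\bu!$. Moreover $e/\rho=4(u+1)r$, and
\[
 \frac{c!\,u!}{(u-c)!}=\prod_{l=1}^cl(u+1-l)\leqslant\Bigl(\frac{u+1}2\Bigr)^{2c}.
\]
Lemmas~\ref{lem:bezout} and~\ref{lem:products}, together with \eqref{eq:parameters}, now yield
\begin{equation}\label{eq:key}
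 1\leqslant\frac{e^c\deg_a(Y)}{\lambda\deg_a(T)}\leqslant\bigl((u+1)^3r\bigr)^cD\,\frac{a^{\gamma-\gamma'}}{d_{\gamma'}(T)}\leqslant q^c\,\frac{a^{\gamma-\gamma'}}{d_{\gamma'}(T)}.
\end{equation}

Any two bases are linked by exchanges of one element at a time. So if two types occurred, there would be types with $\gamma'-\gamma=\be_i-\be_l$ and $i<l$. Then \eqref{eq:key} would give $a_i/a_l\leqslant q^u$, contrary to assumption. Thus all bases have the same type $\gamma$. Let $Y_i'$ be the projection of $T$ to $Y_i$. A transcendence basis of $\Kbar(Y_i')$ chosen among the coordinates of that factor extends to a basis, so $\dim Y_i'\leqslant\gamma_i$. Since $\dim T=\abs\gamma$, we conclude that $T$ is the product $Y'=\prod_iY_i'$.

\emph{Degree and height.} Taking $\gamma'=\gamma$ in \eqref{eq:key} gives $D(Y')=d_\gamma(T)\leqslant q^c$. It also shows that the first fraction in \eqref{eq:key} is at most $q^c$. Hence, by Lemmas~\ref{lem:bezout} and~\ref{lem:products},
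\[
 \sum_ia_i\hat h(Y_i')\leqslant\frac{h_a(T)}{\deg_a(T)}\leqslant q^c\bigl((u+1)H+2uBq^urH\bigr).
\]
Adding $\sum_ia_i\delta_i^*\leqslant H$, we obtain
\[
 H(Y')\leqslant(3u+2)rBq^{u+c}H\leqslant Bq^{u+c+1}H.\qedhere
\]
\end{proof}

\section{Finishing the proof}\label{sec:finishing}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
By Proposition~\ref{prop:product}, we may assume that $\Phi_{\tau_0,\bk}(x)\neq0$ for some $\bk$ of weight at most $(u+1)\rho$. Choose such a $\bk$ of least weight. We show that $Y'=\{x\}$ satisfies \eqref{eq:descent}.

Each $\tau/\tau_0$ is regular at $x$. Apply the Leibniz rule to $\tau\varphi=(\tau/\tau_0)(\tau_0\varphi)$ in every row of $\Phi_{\tau,\bk}$. The terms in which $\tau/\tau_0$ is differentiated are multiples of Wronskians $\Phi_{\tau_0,\bk'}$ of smaller weight, so they vanish at $x$. Therefore
\[
 \Phi_{\tau,\bk}(x)=\Bigl(\frac{\tau(x)}{\tau_0(x)}\Bigr)^k\Phi_{\tau_0,\bk}(x)\qquad(\tau\in\cT).
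\]
By the product formula, the vector $(\Phi_{\tau,\bk}(x))_\tau$ has height
\[
 kn\Bigl(h(Z(x))+\varepsilon\sum_{u_i>0}a_ih(x_i)\Bigr)\geqslant kn\bigl(h(Z(x))+\varepsilon h_{\cN_a}(x)-\varepsilon H\bigr),
\]
where we used that $h(x_i)\leqslant H_i$ when $Y_i$ is a point. By Proposition~\ref{prop:wronskians}(b), the same height is at most
\[
 kn\Bigl(h(\Xi(x))+\frac\varepsilon2h_{\cN_a}(x)+4t_1Bq^urH\Bigr).
\]
Comparing the two bounds gives
\[
 \frac\varepsilon2h_{\cN_a}(x)\leqslant h_{\cM}(x)+\varepsilon H+4t_1Bq^urH.
\]
Now $\varepsilon\geqslant4t_1/r\geqslant4/q$, so our assumption implies $h_{\cM}(x)\leqslant\frac\varepsilon4h_{\cN_a}(x)$. It follows that $h_{\cN_a}(x)\leqslant4H+4Bq^ur^2H$. By \eqref{eq:point} and $rL\leqslant q$,
\[
 H(\{x\})\leqslant h_{\cN_a}(x)+AH\leqslant(A+4+4Bq^ur^2)H\leqslant Bq^{u+2}H.
\]
Since $D(\{x\})=1$, this is \eqref{eq:descent} with $c=u$. The proposition is proved, and with it Theorem~\ref{thm:main}.
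\end{proof}

\end{document}
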